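\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.7cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\setlist[enumerate]{label=(\roman*)}

\title{The length of the hyperbolic slits in the Gabor frame set of B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemvig showed that Gr\"ochenig's point obstructions extend to hyperbolic slits in
the frame set of every B-spline. We enlarge this family so that each hyperbola
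involved carries infinitely many slits, and we prove where the slits end. For the
hat function on $ab=p/q$ with $q-p\ge3$, the endpoints of all these slits are
located to within $1/q$, and in many cases exactly. In particular, the slits
conjectured by Lemvig and Nielsen are maximal. On the other hand, the slit on
$ab=13/16$ is longer than predicted and has irrational endpoints. For every order
we find infinitely many slits on which our length is exact.
\end{abstract}

\section{Introduction}

For $g\in L^2(\R)$ and $a,b>0$ put
$\cG(g,a,b)=\{e^{2\pi ibl\cdot}g(\cdot-ak):k,l\in\Z\}$. This system is a
\emph{Gabor frame} if $\sum_{\phi\in\cG(g,a,b)}|\langle f,\phi\rangle|^2$ lies between
two fixed positive multiples of $\|f\|^2$ for all $f\in L^2(\R)$. The pairs $(a,b)$
for which this happens form the \emph{frame set} $\cF(g)$. We study the B-splines
$N_n=\chi_{[0,1]}*\dots*\chi_{[0,1]}$ with $n\ge2$ factors. The case $n=1$ was
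settled by Dai and Sun \cite{DS}.

Lemvig and Nielsen \cite{LN} disproved the description of $\cF(N_n)$ conjectured in
\cite{Gmystery}. They found arcs of the hyperbolas $ab=p/q$, centred at
$b=2,3,\dots$, on which the frame property fails. For the hat function $N_2$ and
$ab=1/q$ there are no further obstructions with $b\ge3/2$, by recent work of Stangl
and Frederick \cite{SF} and of Hasannasab and Lemvig \cite{HL}. For $ab>1/2$ there are
also obstructions far from the integers, and these are our subject.

\begin{definition}\label{def}
Let $p<q$ be coprime, and let $q=r\mu$ with integers $r\ge2$ and $\mu>q-p$. Put
\[
s=q-p,\qquad \rho=\mu-s .
\]
Let $m\in\N$ be coprime to $r$, with $(m,\rho)\ne(1,1)$. We call
$(a_0,b_0)=\bigl(\frac1{m\mu},\frac{mp}{r}\bigr)$ a \emph{centre}, and we write
\[
H(t)=\Bigl\{(a,b)\in\R_+^2:\ ab=\frac pq,\ |b-b_0|\le\frac{t}{nq}\Bigr\}.
\]
The \emph{slit} $\Sigma$ is the connected component of
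$\{ab=p/q\}\setminus\cF(N_n)$ that contains the centre.
\end{definition}

The centres with $m=1$ are the point obstructions of Gr\"ochenig \cite{G}. The
following theorem is our starting point.

\begin{theorem}[Lemvig \cite{L}]\label{thm:L}
If $m=1$, then $H(\rho-1)$ does not meet $\cF(N_n)$.
\end{theorem}

For $n=2$, $r=2$ and odd $\mu$, Lemvig and Nielsen \cite{LN} conjectured that the
longer arc $H(\rho)$ is an obstruction, and Ghosh and Selvan \cite{GS} proved this.
Our first result extends that length to all orders and to many more centres.

\begin{theorem}\label{thm:A}
Suppose that $m\ge2$, or that $n$ and $r$ are even and $\mu$ is odd. Then $H(\rho)$
does not meet $\cF(N_n)$.
\end{theorem}

These results bound $\Sigma$ from below. An upper bound requires frames close to the
slit. Lemvig and Nielsen asked already for $ab=5/6$ whether the obstruction continues
beyond $7/3\le b\le8/3$. Our main results are the following two converses.

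\begin{theorem}\label{thm:B}
Let $n=2$.
\begin{enumerate}
\item If $s\ge3$, then all but finitely many points of $H(\mu-1)\setminus H(\rho+1)$
lie in $\cF(N_2)$. Hence $\Sigma\subset H(\rho+1)$.
\item Let $s\ge2$, let $m$ be odd, and suppose that $r=2$ or that $p$ is prime. Then
all but finitely many points of $H(\mu-1)\setminus H(\rho)$ lie in $\cF(N_2)$. Hence
$\Sigma\subset H(\rho)$, with equality whenever Theorem~\ref{thm:A} applies.
\item Let $s=1$ and $r=2$. If $\mu$ is odd, then $\Sigma=H(\rho)$. If $\mu$ is even
and $m=1$, then $\Sigma=H(\rho-1)$.
\item The slit through $(1/8,13/2)$ on $ab=13/16$ is exactly
$|b-13/2|\le(5-t_0)/32$, where $t_0=0.572\ldots$ is the positive root of
\begin{equation}\label{eq:poly}
t^8+4780\,t^6+2672310\,t^4+154252940\,t^2-50761711 .
\end{equation}
\end{enumerate}
\end{theorem}

By (ii) and (iii), every arc in the conjecture of Lemvig and Nielsen is a whole slit.
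This includes $[7/3,8/3]$ on $ab=5/6$. In (iv), Theorem~\ref{thm:L} and the numerical
prediction in \cite{GS} give the radius $4/32$. The true radius is larger and is
irrational. So $\Sigma$ is not always $H(t)$ for an integer $t$.

\begin{theorem}\label{thm:C}
For all $n,r\ge2$ there is an $\varepsilon>0$ such that the following holds whenever
$\rho\le\varepsilon\mu$.
\begin{enumerate}
\item Let $r=2$. Then $H(2n\rho)\setminus H(\rho)\subset\cF(N_n)$ if $\mu$ is even, and
$H(2n\rho)\setminus H(\rho+1)\subset\cF(N_n)$ if $\mu$ is odd. In particular,
$\Sigma=H(\rho)$ if $\mu$ is even and $m\ge3$.
\item If $n\ge3$ and $p$ is prime, then all but finitely many points of
$H(2n\rho)\setminus H(\rho+2n-3)$ lie in $\cF(N_n)$. Hence $\Sigma\subset H(\rho+2n-3)$.
\end{enumerate}
\end{theorem}

We use the rank criterion of Zibulski and Zeevi \cite{ZZ} in the following form; see
also \cite{LyN} and \cite[Section~2]{GS}.

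\begin{theorem}\label{thm:ZZ}
Let $n\ge2$ and $ab=p/q$ with $\gcd(p,q)=1$. Then $(a,b)\notin\cF(N_n)$ if and only if
there are $y\in\R$, $|\omega|=1$ and a non-zero sequence with $c_{j+p}=\omega c_j$ such
that $\sum_jc_jN_n(y+ak-j/b)=0$ for all $k\in\Z$.
\end{theorem}

The proof of Theorem~\ref{thm:A} follows the dimension count of \cite{G,L}. We apply
it at roots of unity $\omega\ne1$, which were used near integer $b$ in \cite{LN}, and
to odd sequences, as in \cite{GS}. For related parity arguments see \cite{LyN,UZ}.
The converses must exclude every $\omega$. For this we continue the polynomial pieces
of the Zibulski--Zeevi matrix to complex parameters and examine them at infinity.

Section~\ref{sec:prop} describes the new arcs and the structure of the matrix near
them. The three theorems are proved in Sections~\ref{sec:A}--\ref{sec:C}.

\section{Properties of the slits and their null sequences}\label{sec:prop}

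The radius of $H(\rho)$ is less than $1/(nr)$, so different values of $m$ give
disjoint arcs. Since $b_0$ has distance at least $1/r$ from $\Z$, these arcs also miss
the arcs of radius $1/(nq)$ found in \cite{LN}. Thus each hyperbola in
Definition~\ref{def} carries infinitely many arcs away from the integers, where
Theorem~\ref{thm:L} gives finitely many. Some hyperbolas are new as well. For example,
Theorem~\ref{thm:L} says nothing about $ab=3/4$, while Theorem~\ref{thm:A} excludes
$|b-3m/2|\le1/(4n)$ for every odd $m\ge3$.

\subsection{Notation}

Fix a centre and put
\[
\beta=\frac qp,\qquad\delta=\beta-1=\frac sp,\qquad h=\frac\beta r=\frac\mu p,\qquad
L=\frac1a,\qquad M=m\mu,\qquad\eta=L-M .
\]
Then $0<\delta<h<1$. The function
$g_L(t)=\sum_{l=0}^n(-1)^l\binom nl(t-lL)_+^{n-1}$ is a positive multiple of
$N_n(t/L)$. Given $x\in\R$ and a sequence $c$, put $t_j=x+\beta j$. Let $S$ be a spline
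of degree $n-1$ with knots $t_j$ such that $S(t)-c_j(t-t_j)_+^{n-1}$ is a polynomial
near $t_j$. Then
\[
f(t):=\sum_jc_jg_L(t-t_j)=\sum_{l=0}^n(-1)^l\binom nlS(t-lL).
\]
A \emph{null sequence} is a sequence $c\ne0$ with $c_{j+p}=\omega c_j$, $|\omega|=1$,
such that $f$ vanishes on $\Z$ for some $x$. We may take $x\in[0,\beta)$. By
Theorem~\ref{thm:ZZ}, the frame property fails exactly when a null sequence exists.

Since $g_{-L}=(-1)^ng_L(\cdot+nL)$, we may replace $(L,m,M)$ by their negatives. We do
so when $b<b_0$, so that $\eta\ge0$. We always assume
\[
\nu:=nq|b-b_0|=np\eta\le\mu,\qquad\text{that is,}\qquad n\eta\le h .
\]

Say that $F$ has \emph{multiplier} $\omega$ if $F(\cdot+q)=\omega F$. The spline $S$ is
unique up to a polynomial of degree less than $n$. If $\omega\ne1$, or if $c$ has mean
zero, we can and do choose $S$ with multiplier $\omega$. On functions with multiplier
$\omega$ the shift $VF=F(\cdot-M)$ satisfies $V^r=W:=\omega^{-m}$. For $\zeta^r=W$ put
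\[
F_\zeta=\sum_{i=0}^{r-1}\zeta^{-i}V^iF,\qquad\text{so that}\qquad
VF_\zeta=\zeta F_\zeta,\qquad V^iF=\frac1r\sum_\zeta\zeta^iF_\zeta .
\]
As $\gcd(M,q)=\mu$, we have $F_\zeta(\cdot+\mu)=\omega_\zeta F_\zeta$, where
$\omega_\zeta^r=\omega$ and $\omega_\zeta^{-m}=\zeta$. We call $\omega$, and a null
sequence with this $\omega$, \emph{resonant} if $W=1$.

We call $[k,k+1)$ the \emph{gap} $k$. Its \emph{offset} is the number
$\theta_k\in[0,\beta)$ with $\theta_k\equiv x-k\pmod\beta$. If $\theta_k<1$, the gap
contains one knot $t_j=k+\theta_k$, and we put $u(k)=c_j$. Otherwise the gap is a
\emph{hole}, and we put $u(k)=0$. A gap and its knot are \emph{bad} if
$1-n\eta<\theta_k<1$. Bad gaps and holes are called \emph{blocked}.

The $q$ offsets of a period form a progression with step $1/p$. So a period has $s$
holes, and its number $B$ of bad gaps satisfies
\begin{equation}\label{eq:B}
\lceil\nu\rceil-1\le B\le\lceil\nu\rceil .
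\end{equation}
A \emph{class} is a residue class modulo $\mu$. Modulo $q$, the class of $k$ consists
of the $r$ gaps $k-iM$. Two gaps are in the same class exactly when their offsets
differ by a multiple of $h$. If $dmp\equiv1\pmod r$, then
\begin{equation}\label{eq:d}
\theta_{k-dM}\equiv\theta_k+h\pmod\beta,\qquad\gcd(d,r)=1 .
\end{equation}
The blocked gaps are those with the $s+B$ largest offsets. This gives three facts.
\begin{itemize}
\item A class has at most one bad gap, and the gap after a bad gap is blocked.
\item If $B\ge\rho$, then $B-\rho$ classes have two blocked gaps, of the form $k$ and
$k-dM$. The other classes have one.
\item If $B=\rho-1$, exactly one class has no blocked gap. We call it the \emph{free}
class.
\end{itemize}

\subsection{Resonant null sequences}

The next lemma is the cancellation lemma of \cite{L}, stated for every resonant
$\omega$ and with its error term.

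\begin{lemma}\label{lem:sum}
Let $c_{j+p}=\omega c_j$ with $W=1$, and let $n\beta\gamma$ be the mean of the periodic
sequence $c$. Then
\begin{equation}\label{eq:sum}
\sum_{i=0}^{r-1}f(k+1-iM)=r\,n!\,\gamma\,(L^n-\eta^n)
+\sum_{i=0}^{r-1}u(k-iM)\,g_\eta(1-\theta_{k-iM}).
\end{equation}
Only a bad gap contributes to the last sum, and there $g_\eta>0$.
\end{lemma}

\begin{proof}
The difference $S(t+rM)-S(t)$ is a polynomial of degree less than $n$. So we can choose
$S=\gamma t^n+\tilde S$ with $\tilde S$ of period $rM$; the constant $\gamma$ is
identified by the average growth of $S^{(n-1)}$. The function $\sum_iV^i\tilde S$ has
period $M$, so its $n$th differences with steps $L$ and $\eta$ agree. The corresponding
differences of $t^n$ are $n!L^n$ and $n!\eta^n$. Finally, the $n$th difference of $S$
with step $\eta$ is $\sum_jc_jg_\eta(t-t_j)$, and $g_\eta$ is positive on $(0,n\eta)$
and zero elsewhere.
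\end{proof}

Call a resonant null sequence \emph{reduced} if it has mean zero. This is automatic if
$\omega\ne1$. By \eqref{eq:sum} it is also automatic if $B<\mu$. Again by
\eqref{eq:sum}, a reduced null sequence vanishes on all blocked gaps.

There are finitely many choices of a resonant $\omega$, of the integers
$\lfloor t_j\rfloor$ and of the set of bad gaps. Fix one choice and a value $x^0$ that
realizes it. Let $S$ and $\theta_k$ refer to $x^0$, let $P_k$ be the polynomial piece of
$S$ just left of $k$, and put $z=x-x^0$. The equations for a reduced null sequence are
\begin{equation}\label{eq:red}
\sum_{l=0}^n(-1)^l\binom nlP_{k-lM}(k-lM-z-l\eta)=0,\qquad k\in\Z .
\end{equation}
Here $c$ ranges over the fixed space of sequences with $c_{j+p}=\omega c_j$ that have
mean zero and vanish at the bad knots. These equations make sense for all
$(z,\eta)\in\C^2$.

\begin{lemma}\label{lem:rolle}
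Let $r=2$ and $B\ge\rho$. If there is a reduced null sequence, then $B=\rho$ and $\mu$
is odd.
\end{lemma}

\begin{proof}
The spline $Z=S-VS$ is non-zero, since $S$ and $VS$ have no common knots. It satisfies
$VZ=-Z$ and
\begin{equation}\label{eq:Z}
\sum_{l=0}^n\binom nlZ(k-l\eta)=0,\qquad k\in\Z .
\end{equation}
It has at most one knot in each gap and none in $(k-n\eta,k)$. Let $R$ be a non-zero
real or imaginary part of $Z$. If $R$ vanished on an interval, then \eqref{eq:Z} would
fail at the first integer after the next knot of $R$. So $R$ vanishes on no interval.

By \eqref{eq:Z}, $R$ has a zero in each of the disjoint intervals $[k-n\eta,k]$. By
Rolle's theorem, the step function $R^{(n-1)}$ changes sign at least $2|M|$ times in a
period of length $2|M|$. Hence every gap contains a knot, which means $B=\rho$, and the
sign changes at every knot. Since $VR=-R$, the number $M$ is odd.
\end{proof}

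\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let $\nu\le\rho$. Suppose first that $m\ge2$, and take $\omega=e^{2\pi i/m}$. The open
interval $(1-n\eta,1)$ has length at most $\rho/p$, so we can choose $x$ with
$B\le\rho-1$. At least $s+1$ classes then have no bad gap. As $\gamma=0$,
Lemma~\ref{lem:sum} shows that $f|_\Z$ always satisfies $s+1$ linear relations with
disjoint supports. Sequences with multiplier $\omega$ form a space of dimension $q$, so
the map $c\mapsto f|_\Z$ has rank at most $q-s-1=p-1$. Hence there is a null sequence.

Now let $m=1$, with $n$ and $r$ even and $\mu$ odd. Then $p$ and $s$ are odd, and $\rho$
is even. Take $\omega=1$ and $x=-n\eta/2$. The midpoint of $(1-n\eta,1)$ is an offset,
so again $B\le\rho-1$. The odd $p$-periodic sequences $c$ have mean zero and form a
space of dimension $(p-1)/2$. Since $g_L$ is symmetric about $nL/2$, the sequence
$f|_\Z$ is $q$-periodic and odd about the point $nM/2\in\mu\Z$. Such sequences form a
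space of dimension $q/2-1$.

By Lemma~\ref{lem:sum}, the sum of $f$ over a class vanishes identically for at least
$s$ non-zero classes. As $\mu$ is odd, the non-zero classes fall into pairs $\{k,-k\}$,
and different pairs give independent relations. So there are at least $(s+1)/2$
independent relations, and the rank is at most
\[
\frac q2-1-\frac{s+1}2=\frac{p-3}2<\frac{p-1}2 .
\]
Again there is a null sequence. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section $n=2$, and $S'$ denotes the left derivative. We use a standard
consequence of Chevalley's theorem: a coordinate that takes infinitely many values on a
complex algebraic set takes all but finitely many values, and so is unbounded.

For $\zeta\ne1$ the $\zeta$-component of \eqref{eq:red}, divided by $(1-\zeta)^2$, is
\begin{equation}\label{eq:robin}
S_\zeta(k)=y_\zeta S_\zeta'(k),\qquad y_\zeta=z-\frac{2\eta\zeta}{1-\zeta}.
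\end{equation}

\subsection{Resonant multipliers}

\begin{lemma}\label{lem:res}
Only finitely many $\eta$ admit a reduced null sequence with $B>\rho$. If $m$ is odd and
$p$ is prime, the same holds with $B=\rho$.
\end{lemma}

\begin{proof}
Suppose not. For real $(z,\eta)$, conjugation turns a solution of \eqref{eq:red} for
$\omega$ into one for $\bar\omega$. So, for one of the finitely many choices above, there
are complex $(z,\eta)$ with $\eta\to\infty$ at which \eqref{eq:red} has non-zero
solutions for both $\omega$ and $\bar\omega$. Pass to a subsequence along which the
normalized solutions converge and each $y_\zeta$ converges in $\C\cup\{\infty\}$. From
now on $c$, $u$ and $S$ denote the limits for $\omega$.

If $y_\zeta\to\infty$, then $S_\zeta'=0$ on $\Z$, and so
$u_\zeta(k)=S_\zeta'(k+1)-S_\zeta'(k)=0$. This cannot hold for all $\zeta\ne1$, because
$u\ne0$ and every class has a blocked gap. Also, the differences of the $y_\zeta$ are
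non-zero multiples of $\eta$. Hence exactly one $y_\zeta$ has a finite limit $y$. Fix
this $\zeta$.

If $k$ is blocked, then $u(k-iM)=\frac1r(\zeta^i-1)u_\zeta(k)$. Insert this and
\eqref{eq:robin} into
\[
S_\zeta(k+1)-S_\zeta(k)=S_\zeta'(k)+\sum_i\zeta^{-i}u(k-iM)(1-\theta_{k-iM}).
\]
We obtain
\begin{equation}\label{eq:flux}
S_\zeta'(k)=(\xi_k-1)u_\zeta(k),\quad S_\zeta'(k+1)=\xi_ku_\zeta(k),\quad
\xi_k=y+\frac1r\sum_{i=1}^{r-1}(1-\zeta^{-i})\theta_{k-iM}.
\end{equation}
The first two identities hold for all $k$ if we let $\xi_k$ depend only on the class.
On a class with two blocked gaps we have $u_\zeta=0$, since $\zeta^d\ne1$. On any other
class, $\operatorname{Re}(\xi_k-y)$ is a convex combination of offsets in $[0,1)$. So no
two of the latter $\xi_k$ differ by $1$.

Suppose that $S_\zeta'$ vanishes at some integer. Since $u_\zeta\not\equiv0$, there are
then $k$ and $k'$ with $S_\zeta'(k)=0\ne S_\zeta'(k+1)$ and
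$S_\zeta'(k')\ne0=S_\zeta'(k'+1)$. By \eqref{eq:flux}, $\xi_k=1$ and $\xi_{k'}=0$, which
is impossible. Thus $S_\zeta'$ and $u_\zeta$ vanish nowhere on $\Z$, and $B=\rho$. This
proves the first claim.

Now let $m$ be odd and $p$ prime. By \eqref{eq:flux},
$\omega_\zeta=\prod_k\xi_k/(\xi_k-1)$, with one factor for each class. The right side is
the same for $\omega$ and $\bar\omega$. So $\omega$ is real, and $\omega^m=1$ gives
$\omega=1$. Since $c$ has mean zero, the sum of $u_\zeta(k)$ over the $\mu$ blocked gaps
of a period vanishes.

A blocked gap has the largest offset in its class. Hence $\xi_k-\theta_k$ is the same
for all blocked $k$, and the $\xi_k$ differ by numbers $i/p$ with $0<|i|<p$. Extend the
$p$-adic absolute value to $\C$. At most one class has $|\xi_k|_p\le1$. If there is
none, then $|\omega_\zeta-1|_p<1$. As $\omega_\zeta^r=1$ and $p\nmid r$, this forces
$\omega_\zeta=1$ and $\zeta=1$, which is false. So there is exactly one such class.
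Going once around the other classes, we see from \eqref{eq:flux} that
$|S_\zeta'(k)|_p$ is a constant $A>0$. Then $|u_\zeta|_p\ge A$ on the exceptional class
and $|u_\zeta|_p<A$ on the others. So the sum above cannot vanish.
\end{proof}

For $r=2$ we can compute exactly. Let $\eta>0$. Equation \eqref{eq:Z} says that
$Z(k-\eta)=0$. Let $F_k=Z'(k-\eta)$, and describe a knot of $Z$ with offset $\theta$ by
$\tau=\theta+\eta\in[\eta,1-\eta]$. If the gap $k$ holds one knot $\tau$, or two knots
$\tau_-$ and $\tau_+=\tau_-+h$ with slope $F_*$ between them, then respectively
\begin{equation}\label{eq:F}
\tau F_k+(1-\tau)F_{k+1}=0,\qquad \tau_-F_k+hF_*+(1-\tau_+)F_{k+1}=0 .
\end{equation}
If $\omega=1$, then $F_{k+\mu}=-F_k$. In this case $c$ has mean zero if and only if
\begin{equation}\label{eq:mean}
\Gamma:=\sum_i(-1)^i\,\bigl(\text{jump of $Z'$ at }x+ih\bigr)=0,
\end{equation}
where the sum extends over $\mu$ consecutive gaps. Conversely, a non-zero solution of
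\eqref{eq:F} with $F_{k+\mu}=-F_k$ and $\Gamma=0$ gives a null sequence. Indeed,
$Z(k-\eta)$ is then constant and antiperiodic, so $(1-V)f=0$ on $\Z$, while $(1+V)f=0$
on $\Z$ by Lemma~\ref{lem:sum}.

\begin{lemma}\label{lem:two}
If $r=2$ and $B\ge\rho$, there is no reduced null sequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rolle} we may assume that $B=\rho$ and that $\mu$ is odd. Each gap
holds one knot, so $F_{k+\mu}/F_k$ is real. This gives $\omega=1$ and
$\prod\tau/(1-\tau)=1$. The $\mu$ values of $\tau$ form a progression with step $1/p$.
By monotonicity of the product, they are $\frac12+\frac ip$ with $|i|\le(\mu-1)/2$.

Thus $\tau/(1-\tau)=(p+2i)/(p-2i)$. If $F_0=1$, every $F_k$ is a quotient of odd
integers. There are signs $\epsilon_k$ with $\epsilon_\mu=-\epsilon_0$ such that
\[
\Gamma=\sum_{k=0}^{\mu-1}\epsilon_k(F_{k+1}-F_k)
=\sum_{k=1}^{\mu}(\epsilon_{k-1}-\epsilon_k)F_k .
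\]
So $\Gamma/2$ is a sum of an odd number of quotients of odd integers, and $\Gamma\ne0$.
\end{proof}

\subsection{Non-resonant multipliers}

\begin{proposition}\label{prop:non}
Suppose that $|M|\ge4$ or $p/q=5/6$. Only finitely many $b$ with $\rho-1<\nu\le\mu-1$
admit a non-resonant null sequence. If $r=2$, $s=1$ and $\mu$ is odd, the same holds for
$\mu-1<\nu\le\mu$.
\end{proposition}

There are finitely many possibilities for the integers $\lfloor t_j+lL\rfloor$,
$l=0,1,2$. Fix one, realized at a point $(x^0,L^0)$ where no $t_j+lL$ is an integer. All
knots, offsets and splines below refer to this point. With $z_l=x-x^0+l(L-L^0)$, the
equations for a null sequence are
\begin{equation}\label{eq:alg}
\sum_{l=0}^2(-1)^l\binom2l\bigl(S(k-lL^0)-z_lS'(k-lL^0)\bigr)=0,\qquad k\in\Z .
\end{equation}
Let $X\subset\C^2\times\C^*$ be the algebraic set of those $(x,L,\omega)$ for which
\eqref{eq:alg} has non-zero solutions both for $\omega$ and for $1/\omega$. By
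conjugation, each null sequence gives a point of $X$. So
Proposition~\ref{prop:non} follows from the next two lemmas, in which its hypotheses are
assumed.

\begin{lemma}\label{lem:omega}
The coordinate $\omega$ takes only finitely many values on $X$.
\end{lemma}

\begin{proof}
In this proof we undo the change of sign, so that $L^0>0$. Then either $L^0>3$, or
$L^0>5/2$ and $\delta=1/5$. Put $z=z_0$, $z'=-z_2$ and $v=k-t_j$. The coefficient of
$c_j$ in the $k$th equation is
\[
v-z\quad(0<v<L^0),\qquad 2L^0-v-z'\quad(L^0<v<2L^0),\qquad 0\quad\text{otherwise}.
\]
Suppose the lemma fails, and take points of $X$ with $\omega\to\infty$. Number the knots
so that a hole lies between $t_{p-1}$ and $t_p$, and normalize
$\max_{0\le j<p}|c_j|=1$. Along a subsequence, $(c_j)_{j<p}$ tends to a non-zero
sequence that vanishes for $j<0$. Let $j_0$ be its first non-zero index.

Divide the equation with $k=\lceil t_{j_0}\rceil$ by $1+|z|+|z'|$. This shows that
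$z=k-t_{j_0}+o(1+|z|+|z'|)$. The solutions for $1/\omega$, read from right to left, give
the same kind of estimate for $z'$. Hence $z$ and $z'$ converge, with limits in $(0,1)$.
The limit sequence satisfies all equations with $k<t_p$.

Renumber so that $j_0=0$, $c_0=1$ and $t_0=1-z$. Let $J$ be the largest integer with
$J\delta<z$, so that the gap $J+1$ is a hole. Let $g_{ji}$ be the coefficient of $c_i$
in the equation $k=j+1$, and put $R_j=\sum_{0\le i<j}g_{ji}c_i$. The equations say that
\begin{equation}\label{eq:R}
R_j=j\delta\,c_j\quad(1\le j\le J),\qquad R_{J+1}=0 .
\end{equation}
For $0\le i<j\le J+1$ we have $j-i<v<j-i+1$. Moreover $g_{ji}>j-i-1$ if $v<L^0$, and
$g_{ji}>2L^0-v-1$ if $L^0<v<2L^0$. So $g_{j,j-1}>0$ and $g_{j,j-2}>1$. A negative
$g_{ji}$ requires $v>2L^0-1$. Hence there is at most one for each $j$, and it satisfies
\[
g_{ji}>-1,\qquad g_{j,i+2}>1,\qquad j-i\ge4,\qquad j-i\ge5\ \text{ if }L^0>3 .
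\]

We show by induction that $R_j>0$ for $j\le J+1$, and that $c_j>c_{j-2}$ for
$2\le j\le J-1$. A negative term $g_{ji}c_i$ is outweighed by $g_{j,i+2}c_{i+2}$, so
$R_j>0$. If $L^0>3$, this does not use the term with index $j-2$. If $\delta=1/5$ and
$j\le J-1$, then $j\le3$ and there is no negative term. In both cases
$c_j>R_j>c_{j-2}$. This completes the induction, and $R_{J+1}>0$ contradicts
\eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:L}
For fixed non-resonant $\omega$ with $|\omega|=1$, the coordinate $L$ is bounded on $X$.
\end{lemma}

\begin{proof}
Suppose that $L\to\infty$. Along a subsequence, $(z_0,-2z_1,z_2)/\max_l|z_l|$ tends to a
vector $w\ne0$ with $w_0+w_1+w_2=0$, and the normalized solutions converge. Let $e_k$ be
the sequence with multiplier $\omega$ that equals $1$ at $k$ and vanishes off $k+q\Z$.
Taking first differences in \eqref{eq:alg}, we find that the limit $c\ne0$ satisfies
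\begin{equation}\label{eq:inf}
\sum_{j=0}^{p-1}c_j\sum_{l=0}^2w_l\,e_{\lfloor t_j+lL^0\rfloor}=0 .
\end{equation}
There is such a solution for $1/\omega$ too, with the same $w$. For a knot in the gap
$k$ that is not bad, the inner sum is $(1-V)(w_0-w_2V)e_k$. For a bad knot it is
\[
(w_0+w_1V)e_k+w_2V^2e_{k+1}\quad\text{(type I)}\qquad\text{or}\qquad
w_0e_k+(w_1V+w_2V^2)e_{k+1}\quad\text{(type II)},
\]
according as $\theta_k+\eta<1$ or $\theta_k+\eta>1$.

In Steps 1--4 we assume that some class has no bad knot with a non-zero coefficient.
This holds if $B<\mu$. Start just after such a class and move to the right until a class
with $u\ne0$ is reached. We call it an \emph{initial} class. The equations of an initial
class involve only its own coefficients. We also use the reflection $k\mapsto-k$,
$l\mapsto2-l$. It preserves the setting, exchanges $w_0$ and $w_2$, and inverts $W$.

\emph{Step 1: five determinants.} Suppose $w_2=0$. The columns belonging to an initial
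class are then among the $w_0(1-V)V^ie_k$, with possibly one replaced by $w_0V^ie_k$.
They are independent because $W\ne1$. So $w_2\ne0$, and by reflection $w_0\ne0$. We
normalize $w=(\lambda,-1-\lambda,1)$ and write $[i]=1+\lambda+\dots+\lambda^{i-1}$, with
$[0]=0$.

Consider the matrix of $\lambda V^{-1}-(1+\lambda)+V$ in the basis $V^ie_k$, $0\le i<r$.
After each of the following changes, it is singular exactly under the stated condition.
\[
\begin{array}{lll}
\text{(a)}&\text{no change}&W=\lambda^r\\
\text{(b)}&\text{delete $V$ from one column}&W[r+1]=\lambda^r\\
\text{(c)}&\text{keep only $\lambda V^{-1}$ in one column}&W[r-1]=-\lambda^{r-1}\\
\text{(b$'$)}&\text{delete $\lambda V^{-1}$ from one column}&W=[r+1]\\
\text{(d)}&\text{delete $V$ from column $0$ and $\lambda V^{-1}$ from column $i\ne0$}
&[i]\,[r+2-i]=0
\end{array}
\]
Line (a) follows from the eigenvalues of $V$. In the other lines the determinant is the
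sum of an ordinary tridiagonal determinant and of the terms from the two cyclic
permutations. An unchanged tridiagonal block of size $i$ has determinant $(-1)^i[i+1]$.
The cyclic terms, where they survive, are $(-1)^{r-1}W$ and $(-1)^{r-1}\lambda^r/W$.

The reflection turns (b) into (b$'$). It turns (c) into the condition
$W=-\lambda[r-1]$, which we call (c$'$).

\emph{Step 2: (b) or (c) holds.} Suppose first that $u\ne0$ on the free class, say that
of $k_0$. Neither this class nor the preceding one has a bad knot. So \eqref{eq:inf}
holds separately for the part of $u$ on the free class and for the rest. The first part
satisfies $Vu=\lambda u$, whence $W=\lambda^r$. Each of (b) and (c) would now give
$[r]=0$ and $W=1$.

An initial class that is not free must contain a bad knot. Otherwise $u$ would be an
eigenvector of $V$ on it and would vanish at a hole. So such a class forces (b) or (c).
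Hence the rest of $u$ is zero.

Take $\zeta=\lambda$. At $k=k_0+1$ and $k=k_0+\mu$, the $\zeta$-component of
\eqref{eq:alg} is \eqref{eq:robin}, with $z=z_0$ and $\eta=L-M$. The limit spline
$S_\zeta$ is affine between these two points. Its slope there is zero, whether $y_\zeta$
has a finite or an infinite limit point. By quasi-periodicity $S_\zeta'(k_0)=0$ as well.
Thus $ru(k_0)=u_\zeta(k_0)=0$, a contradiction. So an initial class is not free, and (b)
or (c) holds.

\emph{Step 3: two alternatives.} By reflection, (b$'$) or (c$'$) holds as well. We use
the identities
\[
[r-1][r+1]+\lambda^{r-1}=[r]^2,\quad [r+1]^2-\lambda^r=[r][r+2],\quad
[r-1]^2-\lambda^{r-2}=[r][r-2].
\]
If $[r]=0$, each of (b$'$) and (c$'$) gives $W=1$. So $[r]\ne0$, and the first identity
excludes the pairs (b), (c$'$) and (c), (b$'$). The two remaining pairs give
\[
(\alpha)\quad[r+2]=0,\ \ W=-1/\lambda,\qquad\text{or}\qquad
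(\alpha')\quad[r-2]=0,\ \ W=-\lambda .
\]

We claim that $(\alpha')$ implies (d) for some $i$ coprime to $r$. Under $(\alpha')$
both (c) and (c$'$) hold, so (a), (b) and (b$'$) fail. Regroup the knots by the class of
$\lfloor t_j+L^0\rfloor$. A knot of type I then sends its term $V$ to the next class,
and a knot of type II sends its term $\lambda V^{-1}$ to the previous class. Draw these
as arrows on the cycle $\Z/\mu\Z$. Each edge carries at most one arrow. There is no
directed cycle: either $B<\mu$, or $\nu>\mu-1\ge2$ and both types occur.

Hence some class has a non-zero coefficient and receives nothing from its neighbours.
Its matrix is singular, so it is of kind (d). The fractional parts of $t_j+L^0$ at its
two bad knots lie in $(1-\eta,1)$ and $(0,\eta)$. Modulo $\beta$ they differ by a
multiple of $h$ that lies in $(\delta,\delta+2\eta)\subset(0,2h)$, that is, by $h$. The
claim now follows from \eqref{eq:d}.

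\emph{Step 4: conclusion.} Both $W$ and $1/W$ satisfy $(\alpha)$ or $(\alpha')$. If they
satisfy the same one, then $W=-1$ and $\lambda=1$. This contradicts $[r+2]=0$ or (d). If
they satisfy different ones, then $\lambda^4=1$. Since $[r+2]=0$ and $W\ne1$, we get
$\lambda^2=-1$, and $r$ is even. Then $i$ and $r+2-i$ are odd, which contradicts (d).

\emph{Step 5: the remaining case.} It remains to treat $r=2$, $s=1$, $\mu$ odd and
$B=\mu$, when one of the two solutions is non-zero at every bad knot. In the grouping of
Step 3, consecutive gaps hold $A\ge1$ knots of type I, a hole, and $A'=\mu-A\ge1$ knots
of type II. All arrows point towards the hole. The first and the last of these knots lie
in one class, which receives nothing. So $w_1^2=w_0w_2$. Thus $\lambda$ is a primitive
cube root of unity, and these two coefficients have equal modulus.

Consider a later class with a knot of type I. Let $u_0$ be its bad coefficient, $u_1$
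its other coefficient, and $u'$ the preceding bad coefficient. Its equations are
\[
w_1u_0+(\lambda+W)u_1=0,\qquad \lambda W^{-1}u_0+w_1u_1=-u' .
\]
Their determinant is $-\lambda^2/W$, so $|u_0|=|\lambda+W|\,|u'|$. By reflection the same
holds along the knots of type II. In the class of the hole, the equations give
$\lambda+W=0$ or else equal moduli for the two incoming coefficients. Since $A\ne A'$,
we get $|\lambda+W|\in\{0,1\}$. Hence $W\in\{-\lambda,\lambda^2\}$.

The other solution either is of the same kind or satisfies $(\alpha')$, because
$[4]\ne0$. So $1/W\in\{-\lambda,\lambda^2\}$ too, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In every case $|M|\ge4$ or $p/q=5/6$. By Proposition~\ref{prop:non}, only resonant null
sequences need to be considered. They are reduced when $\nu\le\mu-1$. Parts (i) and (ii)
now follow from \eqref{eq:B} and Lemmas~\ref{lem:res} and~\ref{lem:two}.

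(iii) Let $s=1$ and $r=2$. Consider first a reduced null sequence with $\omega=1$ and
$B=\mu-2$. The unblocked gaps of a period are consecutive, say $0,\dots,\mu$. So $Z$ has
two knots in the gap $0$ and one in each of the gaps $1,\dots,\mu-1$. By \eqref{eq:F}
and \eqref{eq:mean},
\[
F_0=(-1)^\mu\,\Pi\,F_1,\qquad \Gamma=\pm2(F_0+F_1-F_*),
\]
where $\Pi>0$ is the product of $\tau/(1-\tau)$ over the gaps $1,\dots,\mu-1$. Also
$F_1\ne0$. If $\mu$ is even, then $F_0$ and $-F_*$ are positive multiples of $F_1$, so
$\Gamma\ne0$. Together with Lemma~\ref{lem:two}, this excludes resonant null sequences
for $m=1$ and $\mu-2<\nu\le\mu-1$. The claim for even $\mu$ follows.

Let $\mu$ be odd. If $\nu=\mu-1$ and $B=\mu-2$, the knots above are symmetric, with
$\tau_-=\eta=1-\tau_+$. Then $\Pi=1$, $F_0=-F_1$ and $F_*=0$. So the coefficients at the
offsets $0$ and $1-2\eta$ are non-zero and opposite.

Now suppose that there are resonant null sequences with $\nu\downarrow\mu-1$, and
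normalize them. By Lemma~\ref{lem:two} they are not reduced, so $\omega=1$, $B=\mu$ and
$\gamma\ne0$. By \eqref{eq:sum} we may assume that all bad coefficients are positive.
The extreme bad offsets tend to $1-2\eta$ and to $1$, where $g_\eta(1-\theta)$ vanishes.
Hence $\gamma\to0$. A limit is a reduced null sequence with $\nu=\mu-1$ and $B=\mu-2$
whose coefficients at the offsets $0$ and $1-2\eta$ are non-negative. This is a
contradiction.

(iv) Here $\mu=8$ and $\rho=5$. Let $4<\nu\le5$. By Lemma~\ref{lem:two}, a resonant null
sequence has $B=4$. This means that the unblocked knots are $\tau=(13+2i+t)/26$,
$|i|\le4$, for some $t$ with $|t|\le5-\nu$. Following $x+h\Z$ through eight gaps gives
the positions, and the signs in \eqref{eq:mean}:
\[
\begin{array}{c|ccccccccc}
\text{gap}&0&0&1&2&3&4&5&6&7\\ \hline
i&-4&4&-1&2&-3&0&3&-2&1\\
\text{sign}&+&-&+&+&-&-&-&+&+
\end{array}
\]
Thus $-\Gamma/2=F_0+F_1-F_*-F_3+F_6$. With $F_1=1$, \eqref{eq:F} gives
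\begin{gather*}
F_3=\frac{(11+t)(17+t)}{(15-t)(9-t)},\qquad
F_6=-\frac{(7+t)(13+t)(19+t)}{(19-t)(13-t)(7-t)}\,F_3,\\
F_0=-\frac{(9+t)(15+t)}{(17-t)(11-t)}\,F_6,\qquad
F_*=-\frac{(5+t)F_0+5-t}{16}.
\end{gather*}
After clearing denominators, $\Gamma=0$ becomes $Q(t)+Q(-t)=0$, where
\[
Q(t)=(7+t)(11+t)(13+t)(17+t)(19+t)\,(t^3+29t^2+1087t-157).
\]
The even part of $Q$ is \eqref{eq:poly}. It increases for $t>0$, is negative at $0$ and
is positive at $1$. Hence a resonant null sequence exists exactly when $\nu\le5-t_0$.
Finally, $t_0$ is an algebraic integer in $(0,1)$, so it is irrational.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

We return to general $n$ and write $\nabla F(k)=F(k+1)-F(k)$.

\begin{lemma}\label{lem:short}
For all $n,r\ge2$ there is an $\varepsilon>0$ such that every null sequence is resonant
when $\rho\le\varepsilon\mu$ and $\nu\le2n\rho$.
\end{lemma}

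\begin{proof}
Suppose there are non-resonant null sequences with $\rho/\mu\to0$. Then $\eta\to0$ and
$\beta\to r/(r-1)$. For each $\zeta$ with $\zeta^r=W$ we have $\zeta\ne1$ and
\begin{equation}\label{eq:chan}
\sum_{l=0}^n\binom nl(-\zeta)^lS_\zeta(k-l\eta)=0,\qquad k\in\Z .
\end{equation}
We first show that the $S_\zeta$ vanish on most intervals of length $K=r(n-1)$.

Let $\sigma_k\in[1-\rho/p,\beta)$ be the largest offset in the class of $k$. Then
$\sigma_{k+1}\equiv\sigma_k-\rho/p\pmod h$. Call $k$ \emph{regular} if
$1+K\rho/p\le\sigma_k\le\beta-2n\rho/p$. In that case each of the classes
$k-1,\dots,k+K-1$ has one hole and no bad gap. Choose $k$ to be the hole of its class.
By \eqref{eq:d} the holes are then the gaps $k+\kappa+\kappa dM$. So each of the $r$
splines $V^iS$ has $n-1$ holes in $[k,k+K)$. The positions of their knots relative to
$k$ are $\sigma_k$ plus constants that do not depend on $k$.

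For a polynomial $P$ put $E_\zeta P=\sum_l\binom nl(-\zeta)^lP(\cdot-l\eta)$. The map
$E_\zeta$ multiplies leading coefficients by $(1-\zeta)^n\ne0$. Let $\pi_\zeta$ be the
image under $E_\zeta$ of the piece of $S_\zeta$ just left of $k$. At $k+\kappa$,
$0\le\kappa\le K$, the left side of \eqref{eq:chan} is the value of $\pi_\zeta$ plus a
combination of the $E_\zeta(\cdot-t)^{n-1}$ over the knots $t\in[k,k+\kappa)$.

Take first differences in $\kappa$. This gives $rK$ equations in $rK$ unknowns, namely
$(r-1)K$ values of $u$ and the $r(n-1)$ coefficients of the polynomials
$\nabla\pi_\zeta$. The determinant is a polynomial in $\sigma_k$ of degree at most
$(n-1)(r-1)K$. Its coefficient in that degree is the determinant of the system
\[
(-1)^{n-1}(1-\zeta)^nu_\zeta(k+\kappa)+\nabla\pi_\zeta(k+\kappa)=0,\qquad0\le\kappa<K .
\]
For a solution of this system, each $V^iu$ is a polynomial of degree at most $n-2$ with
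$n-1$ zeros. So the solution is zero, and the determinant is a non-zero polynomial.

Different classes have different $\sigma_k$. Hence, for all but boundedly many regular
classes, the unknowns vanish. Then $\pi_\zeta=0$, and all $S_\zeta$ vanish on $[k,k+K]$.
Moreover, among $\lfloor\mu/\rho\rfloor$ consecutive integers at most $K+2n+2$ are not
regular. So a knot with a non-zero coefficient lies within a bounded distance of such an
interval on both sides. Cut the splines $V^iS$ off in these two intervals. After an
integer translation we get splines $S_0,\dots,S_{r-1}$, not all zero and supported in a
fixed interval, such that the sums $\sum_i\zeta^{-i}S_i$ satisfy \eqref{eq:chan}.

Normalize their B-spline coefficients and pass to a limit. At most one of the limiting
roots $\zeta$ equals $1$. So $\sum_i\zeta^{-i}S_i$ vanishes on $\Z$ for all roots but
one, say $\zeta_0$. Thus $S_i=\zeta_0^iS_0$ on $\Z$. In the limit $1\equiv-h\pmod\beta$,
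so every integer translate of the knot lattice of $S_0$ is the knot lattice of some
$S_i$.

As $\beta>1$, a dimension count gives a finitely supported sequence $\psi\ne0$ that
annihilates the integer samples of all splines on the knot lattice of $S_0$. It follows
that $\sum_k\psi(k)S_0(k+\kappa)=0$ for every $\kappa\in\Z$. Both sequences have finite
support, so all $S_i$ vanish on $\Z$. But a non-zero compactly supported spline has no
zero between its first two knots, and these are more than $1$ apart. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:padic}
Let $n\ge3$ and let $p>n$ be prime. Only finitely many $\eta$ admit a reduced null
sequence with $B\ge\rho+2n-3$.
\end{lemma}

\begin{proof}
Suppose not, and homogenize \eqref{eq:red} to degree $n-1$ in $(z,\eta)$. The points of
the projective plane where it has a non-zero solution then include a curve. This curve
meets the line $\eta=0$. At the infinite point of that line, taking differences gives
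$(1-V)^nu=0$. Then $Vu=u$, and so $u=0$, since every class has a blocked gap. Hence
there are a finite $z\in\C$ and a solution $c\ne0$ such that $Y(k)=P_k(k-z)$ satisfies
$VY=Y$.

Put $\xi_k=\theta_k+z$. Up to a polynomial of degree at most $n-2$, the sequence
$\nabla Y$ is locally the sum of the $u(k)\Psi_k$, where
\[
\Psi_k=\nabla\bigl[(\cdot-k-\xi_k)^{n-1}\chi_{(k,\infty)}\bigr].
\]
Extend the $p$-adic absolute value to $\C$. At most one unblocked gap $k_*$ in a period
has $|\xi_{k_*}|_p\le1$. For the other unblocked gaps, $(-\xi_k)^{1-n}\Psi_k$ reduces in
the residue field to the unit mass at $k$. Put $\tilde u(k)=(-\xi_k)^{n-1}u(k)$ on these
gaps and $\tilde u=0$ elsewhere. Scale $c$ so that the largest of the numbers
$|\tilde u(k)|_p$ and $|u(k_*)|_p$ is $1$. If there is no $k_*$, read $u(k_*)$ as $0$ and
place $k_*$ at any unblocked gap.

Reduce the identity $\nabla^n(1-V^d)Y=0$ to the residue field. It shows that
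$D=(1-V^d)\tilde u$ is a polynomial of degree at most $n-2$ between consecutive points
$k'$ of $\{k_*,k_*+dM\}+q\Z$. At $k'$ this polynomial changes by a unit times
$u(k_*)\nabla(\cdot-k'-\xi_{k_*})^{n-1}$. Consecutive points $k'$ are at most $q-\mu<p$
apart.

Each class with two blocked gaps gives a zero of $D$ different from the points $k'$.
There are at least $2n-3$ such zeros in a period. So one of the two pieces in a period
has $n-1$ zeros that are distinct modulo $p$, and it vanishes. Two consecutive changes
must therefore cancel. But they are multiples of different translates of a polynomial of
degree $n-2\ge1$, and such translates are not proportional, as $p>n$. Hence $u(k_*)$
reduces to $0$, and $D=0$. Since $\gcd(d,r)=1$ and every class has a blocked gap,
$\tilde u$ reduces to $0$ as well. This contradicts the scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Decrease the $\varepsilon$ of Lemma~\ref{lem:short} so that $2n\rho\le\mu-1$ and $p>n$.
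For $\nu\le2n\rho$, every null sequence is then resonant and reduced. By \eqref{eq:B},
part (i) follows from Lemma~\ref{lem:rolle} and Theorem~\ref{thm:A}, and part (ii)
follows from Lemma~\ref{lem:padic}.
\end{proof}

\begin{remark}
These results do not determine $\cF(N_n)$. For the hat function with $q-p\le2$ we have
an upper bound for $\Sigma$ only in the cases listed above. For $n\ge3$ our upper bounds
need $\rho/\mu$ to be small, and the proof gives no explicit $\varepsilon$. We also do
not know whether every arc of $\{ab=p/q<1,\ a<n\}$ outside $\cF(N_n)$ belongs to a slit
through an integer value of $b$ or through one of the centres of Definition~\ref{def}.
\end{remark}

\end{document}
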